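\documentclass{amsart}

\usepackage{amssymb}

\def\ad{\mathrm{ad}}
\def\Ann{\mathrm{Ann}\,}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\title{On identities of finite-dimensional Filippov algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Filippov ($n$-Lie) algebras are the $n$-ary analogues of Lie algebras.
We prove that over a field of characteristic zero every finite-dimensional
Filippov algebra has a finite basis of identities, and so does every algebra
of the variety it generates. The T-spaces of this variety
satisfy the ascending chain condition. These statements follow from a theorem
on relatively free algebras of finite rank: all their tensor powers are
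Noetherian modules over the Lie algebra of derivations.
For $n=2$ the argument gives a short proof of Iltyakov's finite basis theorem
for finite-dimensional Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{Fil85}, V.~T.~Filippov introduced algebras with an alternating
$n$-ary bracket in which every multiplication operator is a derivation.
They are now called $n$-Lie, or Filippov, algebras, and for $n=2$ they are
Lie algebras. The same identity underlies Nambu mechanics \cite{Tak94}.
The structure theory of finite-dimensional Filippov algebras in
characteristic zero was developed in \cite{Fil85,Kas87,Ling93}.

A basic question about a class of algebras is whether the identities
of each of its members follow from finitely many of them.
For associative algebras in characteristic zero this is the Specht problem,
solved by Kemer \cite{Kem87}. His theorem was later
extended from T-ideals to T-spaces by Shchigolev \cite{Shch01}.
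Analogues of Kemer's theorem are known for finitely generated
Jordan \cite{VZ89} and alternative \cite{Ilt91} PI-algebras.
For Lie algebras of characteristic zero the general problem is open,
see the survey \cite{Dr26}, but the answer is positive for algebras with
nilpotent derived algebra \cite{Kras82} and for
finite-dimensional algebras \cite{Ilt92}.

Finite dimension alone does not guarantee a finite basis. There are
nonassociative counterexamples over every field \cite{Pol76}, and
there are Lie counterexamples in positive characteristic \cite{VL70,Dr74}.
As far as we know, the question has remained open for finite-dimensional
Filippov algebras of every arity $n\ge 3$. One feature separates
them from Lie algebras: a non-abelian minimal ideal need not be a direct summand,
and the bracket may even vanish on it identically
(Example~\ref{ex:suspension}).

In this paper we give a positive answer for all $n$.
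The proof does not use Kemer's representability theorem or its analogues.
Instead, we show that every tensor power of a relatively free algebra of
finite rank is a Noetherian module over its derivations of positive degree.
This stronger statement is suited to Noetherian induction.

Several ideas of the proof come from earlier work. The Noetherian property of tensor
products of modules over Lie algebras of vector fields goes back to Feigin and
Fuchs \cite{FF80}. It was developed, and related to problems of Specht type,
by Feigin, Kanel-Belov, and Khoroshkin \cite{FKK}.
Trace rings and their conductors are due to Razmyslov and Schelter,
see \cite{MR01,Raz94}. Lemma~\ref{lem:fp} is a form of Hopf's formula,
and abelian ideals are treated by a form of the Magnus embedding.
The main new step is Lemma~\ref{lem:main}, which handles tensor powers
by differentiating one factor at a time.

\section{The finite basis problem}
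Throughout the paper, $\Bbbk$ is a field of characteristic zero and $n\ge 2$.
Tensor products without a subscript are taken over $\Bbbk$.

A {\em Filippov algebra\/} is a linear space $L$ with an alternating
$n$-linear bracket such that all operators
\[
\ad(a_1,\dots,a_{n-1}): z\mapsto [a_1,\dots,a_{n-1},z]
\]
are derivations. These operators and the identity map generate the
{\em multiplication algebra\/} $U(L)\subseteq \End(L)$.
The ideals of $L$ are its $U(L)$-submodules.
An ideal $B$ is {\em abelian\/} if $[B,B,L,\dots,L]=0$.

A {\em T-space\/} in a free algebra of a variety is a subspace stable under
all endomorphisms. A {\em T-ideal\/} is an ideal that is a T-space.

\begin{problem}\label{prob:basis}
Let $L$ be a finite-dimensional Filippov algebra. Do $L$ and all algebras of
the variety $\mathrm{var}\,L$ have finite bases of identities?
\end{problem}

\begin{problem}\label{prob:spaces}
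For the same $L$, do the T-spaces of the countably generated free algebra
of $\mathrm{var}\,L$ satisfy the ascending chain condition?
\end{problem}

We solve both problems for a wider class of algebras.

\begin{definition}
A Filippov algebra $L$ is {\em bounded\/} if $U(L)$ is a PI-algebra and
$L$ satisfies the Capelli identities of some order $d+1$, i.e.,
every multilinear polynomial alternating in $d+1$ of its variables
vanishes on $L$.
\end{definition}

Substituting products of multiplication operators into a multilinear identity of
$U(L)$ gives identities of $L$. Hence each of the two conditions
passes from $L$ to all algebras of $\mathrm{var}\,L$.

\begin{example}\label{ex:bounded}
Let $L$ be a Filippov algebra over a commutative $\Bbbk$-algebra $R$,
generated by $d$ elements as an $R$-module.
Then $L$ satisfies the Capelli identities of order $d+1$, and $U(L)$ is a
homomorphic image of a subalgebra of $M_d(R)$. So $L$ is a bounded $\Bbbk$-algebra.
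In particular, every finite-dimensional Filippov algebra is bounded.
\end{example}

\section{Preliminaries}
Let $\mathcal F$ be the absolutely free algebra with one $n$-ary operation
on a finite set of generators $x_1,\dots,x_N$. It is graded by degree, and so is
its Lie algebra of derivations
\[
\mathcal D=\mathcal D_0\oplus\mathcal D_+,\qquad
\mathcal D_+=\mathcal D_1\oplus\mathcal D_2\oplus\cdots .
\]
Denote by $E\in\mathcal D_0$ the Euler derivation, which multiplies a homogeneous
element by its degree.
A subspace of a $\mathcal D$-module is called {\em invariant\/} if it is
$\mathcal D$-stable. Invariant subspaces of $\mathcal F$ are spanned by
multihomogeneous elements. By linearization, T-spaces are invariant.

\begin{definition}
An algebra $F=\mathcal F/I$ is {\em admissible\/} if $I$ is an invariant ideal,
$F$ is a Filippov algebra, and $U(F)$ is a PI-algebra.
\end{definition}

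Let $F$ be admissible. For any $a_1,\dots,a_N\in F$ there is a unique derivation
of $F$ with $x_i\mapsto a_i$, and it is induced by an element of $\mathcal D$.
Since the operators $\ad$ are derivations,
{\em every invariant subspace of $F$ is an ideal}.
The quotient by such an ideal is again admissible.
The Lie algebra $\mathcal D$ acts on $U(F)$ by commutators,
and the annihilator $\Ann B\subseteq U(F)$ of an invariant ideal $B$ is invariant.

For each $b\in F$ fix a polynomial representing it. The Leibniz rule, applied to this
polynomial, gives operators $u_i(b)\in U(F)$ such that
\begin{equation}\label{eq:Fox}
\delta(b)=\sum_{i=1}^N u_i(b)\,\delta(x_i)
\end{equation}
for every derivation $\delta$ of $F$.

\begin{lemma}\label{lem:affine}
The algebra $U(F)$ is finitely generated.
\end{lemma}

\begin{proof}
Apply the derivation $[\,\cdot\,,a_2,\dots,a_{n-1},z]$ to $[b_1,\dots,b_n]$ and
regard the result as an operator on $z$:
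\[
\ad([b_1,\dots,b_n],a_2,\dots,a_{n-1})=
\sum_{i=1}^n(-1)^{n-i}\ad(b_1,\dots,\widehat{b_i},\dots,b_n)\,
\ad(b_i,a_2,\dots,a_{n-1}).
\]
By induction on degree, $U(F)$ is generated by the operators
$\ad(x_{i_1},\dots,x_{i_{n-1}})$.
\end{proof}

We need the following known facts about a finitely generated associative
PI-algebra $U$ over $\Bbbk$.
\begin{itemize}
\item[(P1)] The prime ideals of $U$ satisfy the ascending chain condition.
Every proper ideal has finitely many minimal primes and contains a product of
them, with repetitions \cite{Braun84}, \cite[Chapter~13]{MR01}.
\item[(P2)] If an ideal is stable under a derivation, then so are its minimal
primes \cite[3.3.2, 3.3.3]{Dix96}.
\item[(P3)] Let $U$ be prime with centre $Z$, and let $K$ be the field of fractions of $Z$.
Then $KU=K\otimes_ZU$ is a finite-dimensional central simple $K$-algebra, and every nonzero
ideal of $U$ meets $Z$ nontrivially.
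The $\Bbbk$-subalgebra $T\subseteq K$ generated by the reduced traces of the elements of $U$
is finitely generated and contains $Z$. The algebra $TU$ is a finitely generated $T$-module,
and some nonzero ideal of $TU$ is contained in $U$ \cite[13.6, 13.9]{MR01}.
\end{itemize}

All graded modules below have degrees bounded from below.
For such a $\mathcal D_+$-module the ascending chain conditions on all submodules
and on graded submodules are equivalent, as one sees by taking components of highest degree.
We call the module {\em Noetherian\/} if they hold.

\begin{definition}
An admissible algebra $F$ is {\em tensor-Noetherian\/} if $F^{\otimes k}$
is a Noetherian $\mathcal D_+$-module for every $k\ge 0$.
\end{definition}

\begin{lemma}\label{lem:fp}
If $F=\mathcal F/I$ is tensor-Noetherian, then $I$ is finitely generated as an invariant ideal.
\end{lemma}

\begin{proof}
Let $I'$ be the span of all brackets with at least one argument in $I$.
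The operation of $\mathcal F$ is an isomorphism of $\mathcal D$-modules
$\mathcal F^{\otimes n}\to\mathcal F_{\ge 2}$. Hence
\begin{equation}\label{eq:Hopf}
I_{\ge 2}/I'\subseteq \mathcal F_{\ge 2}/I'\cong F^{\otimes n}.
\end{equation}
Thus $I/I'$ is a finitely generated $\mathcal D_+$-module, and $I=J+I'$ for a finitely
generated invariant ideal $J\subseteq I$. Every homogeneous component of $I'$ is
obtained from components of $I$ of smaller degree, so $I=J$ by induction on degree.
\end{proof}

\section{Minimal ideals}
In this section $A$ is a Filippov algebra, possibly of infinite dimension,
over an algebraically closed field of characteristic zero.
We use Ling's theorem \cite{Ling93}: over such a field, a finite-dimensional simple
$m$-ary Filippov algebra $C$ with $m\ge 3$ has dimension $m+1$, and its operators $\ad$
span $\mathfrak{so}(C)$ for a nondegenerate symmetric form on $C$.

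\begin{lemma}\label{lem:isotypic}
If a non-abelian ideal $C$ of $A$ is a direct sum of isomorphic irreducible
$U(A)$-modules, then it is irreducible.
\end{lemma}

\begin{proof}
Let $C_i$ and $C_j$ be distinct summands. An operator $\ad$ with an argument in $C_i$
maps $C_j$ into $C_i\cap C_j=0$. Since the summands are isomorphic, it annihilates $C$.
So $C$ is abelian if there is more than one summand.
\end{proof}

\begin{example}\label{ex:suspension}
Let $(C,\mu)$ be a simple $m$-ary Filippov algebra, $2\le m\le n$, and let $W$ be a space
with a basis $w_1,\dots,w_{n-m}$. Define an alternating bracket on $W\oplus C$ by
\[
[c_1,\dots,c_m,w_1,\dots,w_{n-m}]=\mu(c_1,\dots,c_m),
\]
the brackets with any other number of arguments from $C$ being zero.
This is a Filippov algebra with a non-abelian minimal ideal $C$.
If $m<n$, then $[C,\dots,C]=0$.
\end{example}

The general case is close to this example.

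\begin{lemma}\label{lem:heart}
Let $C$ be a finite-dimensional non-abelian minimal ideal of $A$. There exist a subalgebra $W$
and an integer $m$, $2\le m\le n$, such that $A=W\oplus C$ and
\begin{itemize}
\item[(1)] a bracket with $j$ arguments from $C$ and $n-j$ from $W$ is zero
unless $j=0$ or $j=m$;
\item[(2)] a bracket with an argument from $C$ and an argument from $[W,\dots,W]$ is zero.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra spanned by all operators $\ad$, and let
$\mathfrak k$ be its ideal spanned by those with an argument in $C$. Then $\mathfrak kA\subseteq C$.
Denote their images in $\mathfrak{gl}(C)$ by $\bar{\mathfrak g}$ and $\bar{\mathfrak k}$.
The algebra $\bar{\mathfrak g}$ is reductive, because $C$ is irreducible.

Let $m\ge 2$ be the greatest number of arguments from $C$ in a nonzero bracket.
For a tuple $\mathbf a\in A^{n-m}$ put
\[
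\mu_{\mathbf a}(c_1,\dots,c_m)=[c_1,\dots,c_m,\mathbf a],\quad c_i\in C.
\]
By the choice of $m$, this operation depends only on $\mathbf a$ modulo $C$,
and $\bar{\mathfrak k}$ acts by its derivations. Thus $(C,\mu_{\mathbf a})$ is an $m$-ary
Filippov algebra whose operators $\ad$ span an ideal $\mathfrak s$ of $\bar{\mathfrak k}$.
Choose $\mathbf a$ with $\mu_{\mathbf a}\ne 0$. As $\bar{\mathfrak g}$ is reductive,
$\mathfrak s$ is a direct summand of it. Hence $C$ is a direct sum of isomorphic irreducible
$\mathfrak s$-modules, and $(C,\mu_{\mathbf a})$ is simple by Lemma~\ref{lem:isotypic}.
So either $m=2$ and $C$ is the adjoint module of a simple Lie algebra $\mathfrak s$,
or $m\ge 3$, $\dim C=m+1$, and $\mathfrak s=\mathfrak{so}(C)$.
In both cases $\mathfrak s$ is semisimple.

The kernel of $\mathfrak k\to\bar{\mathfrak k}$ is an abelian ideal contained in $\Hom(A/C,C)$.
As an $\mathfrak s$-module it is a direct sum of copies of $C$.
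By Whitehead's lemma, $\mathfrak s$ lifts to a subalgebra of $\mathfrak k$.
Since $\mathfrak sA\subseteq C$, complete reducibility gives $A=W\oplus C$, where
$W$ is the subalgebra of all elements annihilated by this lift.

If we fix $n-j$ arguments in $W$, the bracket becomes an $\mathfrak s$-linear map $\Lambda^jC\to C$.
It is zero for $j>m$. It is also zero for $1<j<m$, because the $\mathfrak{so}_{m+1}$-module
$\Lambda^jC$ does not then contain $C$.
For $j=1$ we see that $\ad(w_1,\dots,w_{n-1})$ acts on $C$ as a scalar $\lambda(w_1,\dots,w_{n-1})$.
This derivation annihilates $w_1,\dots,w_{n-1}$. Applying it to
$[c_1,\dots,c_m,w_1,\dots,w_{n-m}]$, we get
\[
(m-1)\,\lambda(w_1,\dots,w_{n-1})\,\mu_{(w_1,\dots,w_{n-m})}=0 .
\]
Both $\lambda$ and $\mu$ are polynomial functions on $W^{n-1}$, and $\mu$ is not identically zero.
Therefore $\lambda=0$, which proves (1).

If $m=n$, then (2) follows from (1). Let $m<n$, and let $D$ be an operator $\ad$ with $m$ arguments
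from $C$ and the others from $W$. Since $DW\subseteq C$, the case $j=1$ gives
\[
D[w_1,\dots,w_n]=\sum_i[w_1,\dots,Dw_i,\dots,w_n]=0.
\]
Together with (1), this proves (2).
\end{proof}

\begin{corollary}\label{cor:Euler}
In the setting of Lemma~\ref{lem:heart}, let $\pi:A\to C$ be the projection along $W$,
and put $\alpha=(m-1)/(n-1)$. Let $f\in\mathcal F$ be homogeneous of degree $q$,
and let $a_1,\dots,a_N\in A$. Then the coefficient of $\varepsilon$ in
$f(a_1+\varepsilon\pi a_1,\dots,a_N+\varepsilon\pi a_N)$ equals
\[
(1+\alpha(q-1))\,\pi f(a_1,\dots,a_N).
\]
\end{corollary}

\begin{proof}
We may assume that $f$ is a monomial. It has $p=(q-1)/(n-1)$ brackets.
Write $a_i=w_i+c_i$ with $w_i\in W$, $c_i\in C$, and expand $f(a_1,\dots,a_N)$.
Consider a nonzero term containing $k\ge 1$ letters from $C$.
By (2), each of its brackets has an argument in $C$. By (1), each has exactly $m$ such arguments.
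Counting these arguments gives $mp=k+(p-1)$, that is, $k=1+\alpha(q-1)$.
Taking the coefficient of $\varepsilon$ multiplies every term by its number of
letters from $C$, while $\pi$ deletes the term that has none.
\end{proof}

\section{Tensor powers}
We begin with versions of the Hilbert basis theorem and the Artin--Rees lemma.
Let $T$ be a finitely generated nonnegatively graded commutative algebra, and let $Q$ be a finitely
generated graded $T$-module. Suppose that both are graded $\mathcal D_+$-modules and that
$\mathcal D_+$ satisfies the Leibniz rule for the products $T\times T\to T$ and $T\times Q\to Q$.
Let $X$ be a Noetherian graded $\mathcal D_+$-module.
A graded subspace of $Q\otimes X$ will be called {\em stable\/} if it is preserved by $T$,
acting on the first factor, and by $\mathcal D_+$, acting on both.

\begin{lemma}\label{lem:Hilbert}
(1) The stable subspaces of $Q\otimes X$ satisfy the ascending chain condition.

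(2) Let $M$ be a stable subspace, and let $\Delta$ be a graded ideal of $T$ preserved by $\mathcal D_+$.
Then $M\cap(\Delta^jQ\otimes X)\subseteq\Delta M$ for all large $j$.
\end{lemma}

\begin{proof}
(1) A nonzero homogeneous element of $Q\otimes X$ is a finite sum $\sum y_p$ with
$y_p\in Q_p\otimes X$. Call the nonzero $y_p$ with the least $p$ its initial form.
The span of the initial forms of a stable subspace is preserved by $T\otimes 1$.
It is also preserved by $1\otimes\mathcal D_+$, since $\mathcal D_+$ raises degrees in $Q$.
Passing to this span preserves strict inclusions.
With respect to these two commuting actions, $Q\otimes X$ is a quotient of a finite direct sum of
polynomial modules $X[t_1,\dots,t_s]$. These are Noetherian by the Hilbert basis theorem.

(2) Put $M_j=M\cap(\Delta^jQ\otimes X)$. Apply (1) to the Rees algebra $\bigoplus_j\Delta^j$ and its
module $\bigoplus_j\Delta^jQ$. The stable subspace $\bigoplus_jM_j$ is generated by its components with
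$j\le c$, for some $c$. These components lie in the stable subspace
$\bigoplus_{j\le c}M_j\oplus\bigoplus_{j>c}(M_j\cap\Delta M)$.
Hence $M_j\subseteq\Delta M$ for $j>c$.
\end{proof}

In the rest of this section, $F$ is an admissible algebra such that
\begin{equation}\label{eq:minimal}
F/B \text{ is tensor-Noetherian for every nonzero invariant ideal } B .
\end{equation}
We give three sufficient conditions for $F$ itself to be tensor-Noetherian.

\begin{lemma}\label{lem:small}
Suppose that a nonzero invariant ideal $B$ is either finite-dimensional or a quotient of the
$\mathcal D$-module $(F/B)^{\otimes q}$ for some $q$. Then $F$ is tensor-Noetherian.
\end{lemma}

\begin{proof}
The module $F^{\otimes k}$ has a finite filtration with factors
$B^{\otimes r}\otimes(F/B)^{\otimes(k-r)}$. In the second case these are quotients of tensor powers
of $F/B$. In the first case $B^{\otimes r}$ has a finite filtration by degree with
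finite-dimensional trivial $\mathcal D_+$-modules as factors. It remains to apply \eqref{eq:minimal}.
\end{proof}

By a {\em derivation $F\to B$\/} we mean a derivation of $F$ with values in the ideal $B$.
If $B$ is invariant, such derivations form an ideal in the Lie algebra of all derivations of~$F$.

\begin{lemma}\label{lem:constant}
Suppose that an invariant ideal $B$ contains a nonzero element annihilated by all
derivations $F\to B$. Then $F$ is tensor-Noetherian.
\end{lemma}

\begin{proof}
Consider a tensor $\mathbf x=x_{i_1}\otimes\dots\otimes x_{i_q}$, and let
$G\subseteq S_q$ be the stabilizer of the sequence $(i_1,\dots,i_q)$. We first show that
\begin{equation}\label{eq:cyclic}
\mathbf x \text{ generates the $\mathcal D$-module of coinvariants } (F^{\otimes q})_G .
\end{equation}
Let $\mathbf y$ be obtained from $\mathbf x$ by replacing $k\ge 1$ factors, one of them
being the $s$th factor, replaced by $a\in F$. Restore this factor, and apply the derivation that sends
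$x_{i_s}$ to $a$ and the other generators to zero. In $(F^{\otimes q})_G$ we obtain a positive integer
multiple of $\mathbf y$ plus tensors with at most $k-1$ replaced factors.
So \eqref{eq:cyclic} follows by induction on $k$.

The elements of $B$ annihilated by all derivations $F\to B$ form an invariant subspace.
Choose a nonzero multihomogeneous element $w$ in it, and write $w=f(x_{i_1},\dots,x_{i_q})$
with $f$ multilinear. After averaging, we may assume that $f$ is $G$-invariant.
By \eqref{eq:cyclic}, the image $B'$ of the evaluation map $f:F^{\otimes q}\to F$ is the
$\mathcal D$-module generated by $w$. Hence $B'$ is a nonzero invariant ideal contained in $B$.

For $1\le s\le q$, leave the $s$th argument of $f$ free. This defines a $\mathcal D$-linear map
$\psi_s:F^{\otimes(q-1)}\to U(F)$. Let $\mathbf x_s$ be the tensor $\mathbf x$ without its $s$th factor.
Apply to $w$ the derivation that sends $x_{i_s}$ to $b\in B$ and the other generators to zero.
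The result is a positive integer multiple of $\psi_s(\mathbf x_s)b$, so $\psi_s(\mathbf x_s)\in\Ann B$.
The map $\psi_s$ is invariant under the stabilizer of the shortened sequence.
Therefore \eqref{eq:cyclic}, applied to $\mathbf x_s$, shows that its whole image lies in $\Ann B$.

Thus $f$ vanishes whenever one of its arguments is in $B$, and in particular in $B'$.
So $B'$ is a quotient of $(F/B')^{\otimes q}$, and Lemma~\ref{lem:small} applies.
\end{proof}

\begin{lemma}\label{lem:main}
Let $C$ be a nonzero invariant ideal of $F$, and let $T\subseteq\End(C)$ be a finitely generated
commutative domain, nonnegatively graded by the degrees of operators. Suppose that
\begin{itemize}
\item[(a)] $T$ commutes with the action of $U(F)$, and $[\mathcal D,T]\subseteq T$;
\item[(b)] $C$ is a finitely generated torsion-free $T$-module;
\item[(c)] some derivation $\delta_0:F\to C$ restricts on $C$ to $t_0\theta$, where
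$0\ne t_0\in T$ and $\theta=1+\alpha(E-1)$ for a rational number $\alpha\ge 0$.
\end{itemize}
Then $F$ is tensor-Noetherian.
\end{lemma}

\begin{proof}
If $T=T_0$, then $C$ is finite-dimensional and Lemma~\ref{lem:small} applies.
So assume that the invariant ideal $T_+=\bigoplus_{p>0}T_p$ is nonzero.
Let $K$ be the field of fractions of $T$.

{\em Step 1: the ideal $\Delta$.}
Let $\mathcal L$ be the space of derivations $F\to C$. By (a) it is a graded $T$-module,
isomorphic to $C^N$ up to a shift of degree. The algebra $\mathcal D$ acts on it by commutators,
compatibly with $T$. Denote by $\mathcal L_C$ the module of restrictions to $C$, and put
\[
\mathcal M=\{D\in\End(C)\mid tD\in\mathcal L_C\text{ for some nonzero }t\in T\}.
\]
This $T$-module contains $\theta$. It is invariant, since
$t^2[\partial,D]=t[\partial,tD]-[\partial,t]\,tD$ for $\partial\in\mathcal D$.

For $D\in\mathcal M$ the map $t\mapsto[D,t]$ is a derivation from $T$ to $K$.
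Hence $D$ is determined by its values on the finitely many elements $c_k$ and $t_ic_k$,
where the $c_k$ generate the module $C$ and the $t_i$ generate the algebra $T$.
So $\mathcal M$ is a finitely generated $T$-module. The annihilator of the torsion module
$\mathcal M/\mathcal L_C$ is therefore a nonzero invariant ideal of $T$.
Let $\Delta$ be its intersection with $T_+$. Then $\Delta\theta\subseteq\mathcal L_C$,
and all $\Delta^jC$ are nonzero invariant ideals of~$F$.

{\em Step 2: the differential.}
Put $Q=\Hom_T(\mathcal L,C)$. This is a finitely generated graded $T$-module
with the compatible action
$(\partial\varphi)(\delta)=\partial(\varphi(\delta))-\varphi([\partial,\delta])$ of $\mathcal D$.
Define
\[
d:C\to Q,\quad (dc)(\delta)=\delta(c),\qquad
\iota:Q\to K\otimes_TC,\quad \iota(\varphi)=t_0^{-1}\varphi(\delta_0).
\]
The map $d$ is $\mathcal D$-linear, the map $\iota$ is $T$-linear, and $\iota(dc)=\theta c$.
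For $t\in T$ and $c\in C$ the map $\delta\mapsto[\delta,t]c$ belongs to $Q$.
Hence the Leibniz rule gives
\begin{equation}\label{eq:depth}
d(\Delta^{j+1}C)\subseteq\Delta^jQ .
\end{equation}

{\em Step 3: induction on the number of factors.}
We prove by induction on $r$ that for all $a\ge 1$ and $l\ge 0$ the module
\[
Y=F^{\otimes r}\otimes X,\qquad X=(F/\Delta^aC)^{\otimes l},
\]
is Noetherian. The case $l=0$ is the assertion of the lemma.
For $r=0$ the claim holds by \eqref{eq:minimal}.

Let $r\ge 1$, and put $Y_j=(\Delta^jC)^{\otimes r}\otimes X$.
The quotient $Y/Y_j$ embeds into the sum of $r$ copies of
$F^{\otimes(r-1)}\otimes(F/\Delta^jC)\otimes X$, so it is Noetherian by the induction hypothesis.
The module $X'=(C^{\otimes(r-1)}\otimes X)^{\oplus r}$ is Noetherian for the same reason.
Define a $\mathcal D$-linear map
\[
\mathbf d:Y_0\to Q\otimes X'
\]
as follows: its $i$th component applies $d$ to the $i$th factor $C$ and moves that factor to the first place.

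Let $S$ be a graded submodule of $Y$. We must show that it is finitely generated.
The subspace $M=T\,\mathbf d(S\cap Y_0)$ is stable. By Lemma~\ref{lem:Hilbert}(1),
$M=T\,\mathbf d(S')$ for a finitely generated graded submodule $S'\subseteq S\cap Y_0$.
By \eqref{eq:depth} and Lemma~\ref{lem:Hilbert}(2), applied to the ideal $\Delta^{a+1}$,
there is $j$ such that
\[
\mathbf d(S\cap Y_j)\subseteq\Delta^{a+1}M=\Delta^{a+1}\mathbf d(S').
\]

For $t\in T$ let $\Theta_t$ be the operator on $Y_0$ that applies $t\theta$ to each of the $r$
factors $C$ in turn and adds the results. Take $g\in S\cap Y_j$, and write
$\mathbf dg=\sum_kt_k\,\mathbf df_k$ with $f_k\in S'$ and homogeneous $t_k\in\Delta^{a+1}$.
In each of the $r$ components apply $\iota$ to the first factor and return that factor to its place.
Adding the components, we get
\begin{equation}\label{eq:contract}
\Theta_1g=\sum_k\Theta_{t_k}f_k .
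\end{equation}
By Step 1, $t_k\theta$ is the restriction of a derivation from $\Delta^a\mathcal L$, which may be
chosen homogeneous of positive degree. This derivation takes values in $\Delta^aC$, so it
acts as zero on $X$. Consequently $\Theta_{t_k}$ is the action on $Y_0$ of an element of $\mathcal D_+$,
and \eqref{eq:contract} shows that $\Theta_1g\in S'$.

The operator $\Theta_1$ preserves degrees and preserves $Y_j$. It is diagonalizable with
positive rational eigenvalues. Thus it maps every homogeneous component of $S\cap Y_j$
injectively into the corresponding component of $S'\cap Y_j$. These components are
finite-dimensional, and the second is contained in the first. Hence $S\cap Y_j\subseteq S'$.
Since $S/(S\cap Y_j)$ embeds into the Noetherian module $Y/Y_j$, the module $S$ is finitely generated.
\end{proof}

\section{Admissible algebras}
We now show that one of the conditions of the previous section always holds.

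\begin{theorem}\label{thm:tensor}
Every admissible algebra is tensor-Noetherian.
\end{theorem}

\begin{proof}
Assume that $\mathcal F/I_0$ is a counterexample. Consider the invariant ideals $I\supseteq I_0$ for
which $\mathcal F/I$ is not tensor-Noetherian. The union of a chain of such ideals is again such an ideal:
otherwise it would be finitely generated by Lemma~\ref{lem:fp}, and so equal to a member of the chain.
By Zorn's lemma there is a counterexample $F\ne 0$ satisfying \eqref{eq:minimal}.
By Lemma~\ref{lem:affine}, the facts (P1)--(P3) apply to $U=U(F)$ and its quotients.

{\em Step 1: the choice of an ideal.}
Let $B_0$ be a nonzero invariant ideal of $F$. By (P1) and (P2), $P_1\cdots P_sB_0=0$ for some
invariant primes $P_i\supseteq\Ann B_0$. The last nonzero term of the sequence
$B_0\supseteq P_sB_0\supseteq P_{s-1}P_sB_0\supseteq\cdots$
is an invariant ideal annihilated by one of the $P_i$.

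By (P1), there is a prime $P$ which is maximal among the invariant primes that annihilate some nonzero
invariant ideal. Let $B$ be such an ideal for $P$. The preceding paragraph shows that every nonzero invariant
ideal contained in $B$ has annihilator exactly $P$. If one of these ideals is abelian, replace $B$ by it.
So either $B$ is abelian, or it contains no nonzero abelian invariant ideal.

Put $\bar U=U/P$, and let $Z\subseteq T\subseteq K$ be associated with $\bar U$ as in (P3).
Write $KB=K\otimes_ZB$. In Steps 2 and 3 we prove the following two claims.
\begin{itemize}
\item[(i)] The $Z$-module $B$ embeds into a finite direct sum of copies of $\bar U$.
\item[(ii)] There exist $c_1,\dots,c_N\in KB$ and a rational $\alpha\ge 0$ such that
\[
\sum_{i=1}^Nu_i(b)\,c_i=(1+\alpha(E-1))\,b\qquad\text{for all }b\in B.
\]
\end{itemize}

{\em Step 2: the abelian case.}
For a derivation $\delta:F\to B$ the elements $\delta(x_i)\in B$ are arbitrary.
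So \eqref{eq:Fox} shows that the images of $u_1(b),\dots,u_N(b)$ in $\bar U$ are determined by the
values $\delta(b)$. They define a linear map $\nabla:B\to\bar U^N$.
Since $B$ is abelian, the restriction of $\delta$ to $B$ commutes with $U$.
Hence $\nabla$ is $\bar U$-linear. It is injective, for otherwise $F$ would be tensor-Noetherian
by Lemma~\ref{lem:constant}. This gives (i).

The algebra $K\bar U$ is simple Artinian, so the embedding $KB\to(K\bar U)^N$ has a
$K\bar U$-linear left inverse. This inverse is of the form $(u_i)\mapsto\sum u_ic_i$,
which gives (ii) with $\alpha=0$.

{\em Step 3: the non-abelian case.}
For $\mathbf a\in F^{n-2}$ define $\rho_{\mathbf a}:B\to\bar U$ by
$\rho_{\mathbf a}(b)=\ad(b,\mathbf a)|_B$. This map is $Z$-linear, because
$[zb,\mathbf a,b']=z[b,\mathbf a,b']$ for $z\in Z$ and $b,b'\in B$.
The common kernel of all $\rho_{\mathbf a}$ is an abelian invariant ideal, hence zero.
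In particular, $B$ is torsion-free over $Z$.

Let $\bar K$ be an algebraic closure of $K$, and put $\widetilde B=\bar K\otimes_ZB$.
The map $\bar K\otimes B\to\widetilde B$ commutes with $\bar K$ and $U$,
so its kernel is an ideal of $\bar K\otimes F$. The quotient by this ideal is a Filippov algebra $A$
over $\bar K$ that contains $\widetilde B$ as a non-abelian ideal.
The algebra $U(A)$ acts on $\widetilde B$ through the full matrix algebra $\bar K\otimes_Z\bar U$.
By Lemma~\ref{lem:isotypic}, $\widetilde B$ is irreducible, and therefore finite-dimensional.
It follows that finitely many of the maps $\rho_{\mathbf a}$ already have zero common kernel on $KB$.
This gives (i).

Apply Corollary~\ref{cor:Euler} to the ideal $\widetilde B$ and to the images $a_i\in A$ of the
generators $x_i$. As $\pi$ is the identity on $\widetilde B$, the equality in (ii) holds for the elements
$\pi a_i\in\widetilde B=\bar K\otimes_KKB$. Applying a $K$-linear retraction $\bar K\to K$, we obtain (ii).

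{\em Step 4: conclusion.}
The action of $\mathcal D$ extends to $K\bar U$ and $KB$ by the Leibniz rule.
Derivations of a central simple algebra commute with the reduced trace, so $T$ is invariant.
The traces of homogeneous elements generate $T$, so $T$ is nonnegatively graded by the eigenvalues of $E$.
By (P3), the conductor
\[
\mathfrak t=\{t\in T\mid tT\bar U\subseteq\bar U\}
\]
is a nonzero ideal of $T$, and it is invariant.

Put $C=\mathfrak tB$. This is a nonzero invariant ideal of $F$ and a $T$-submodule of $KB$, with $KC=KB$.
By (i) it embeds into a finite direct sum of copies of $T\bar U$.
Hence it is finitely generated and torsion-free over $T$.
Choose $0\ne t_0\in T$ such that all $t_0c_i$ lie in $C$. By \eqref{eq:Fox} and (ii), the derivation
$x_i\mapsto t_0c_i$ restricts on $C$ to $t_0(1+\alpha(E-1))$.
All hypotheses of Lemma~\ref{lem:main} are satisfied, so $F$ is tensor-Noetherian. This is a contradiction.
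\end{proof}

\section{Finite bases of identities}
It remains to pass from finitely many variables to countably many.
This is the only place where the Capelli identities are needed.

\begin{theorem}\label{thm:basis}
Let $L$ be a bounded Filippov algebra over a field of characteristic zero.

(1) Every algebra of $\mathrm{var}\,L$ has a finite basis of identities.

(2) The T-spaces of the countably generated free algebra of $\mathrm{var}\,L$
satisfy the ascending chain condition.
\end{theorem}

\begin{proof}
We may assume $L\ne 0$. Let $\mathcal F_\infty$ be the absolutely free algebra on $x_1,x_2,\dots$,
let $I_\infty$ be the T-ideal of identities of $L$, and put $F_\infty=\mathcal F_\infty/I_\infty$.
Suppose that $L$ satisfies the Capelli identities of order $d+1$.
Regard $F_\infty$ as a module over the general linear group acting on the variables.
The Young diagrams of its irreducible constituents have at most $d$ rows.
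By the Littlewood--Richardson rule, those of $F_\infty^{\otimes n}$ have at most $nd$ rows.
Take $N=nd$. Then every submodule of $F_\infty$ or of $F_\infty^{\otimes n}$ is generated
by elements involving only $x_1,\dots,x_N$, namely by its highest weight vectors.

Put $I=I_\infty\cap\mathcal F$. The algebra $F=\mathcal F/I$ is admissible,
so it is tensor-Noetherian by Theorem~\ref{thm:tensor}.

(1) All algebras of $\mathrm{var}\,L$ are bounded, so it suffices to consider $L$.
By Lemma~\ref{lem:fp}, finitely many polynomials generate $I$ as an invariant ideal.
Let $J\subseteq I_\infty$ be the T-ideal they generate. Then $I\subseteq J$.
Let $I_\infty'$ be the span of the brackets with an argument in $I_\infty$.
As in \eqref{eq:Hopf}, $I_\infty/I_\infty'$ embeds into $F_\infty^{\otimes n}$.
Hence it is generated by the image of $I$ under linear changes of variables,
and $I_\infty=J+I_\infty'$. Induction on degree gives $I_\infty=J$.

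(2) A T-space of $F_\infty$ is determined by its intersection with $F$.
This intersection is a submodule of the Noetherian $\mathcal D_+$-module $F$.
\end{proof}

In view of Example~\ref{ex:bounded}, we obtain the following.

\begin{corollary}
Problems~\ref{prob:basis} and~\ref{prob:spaces} have positive solutions for every $n\ge 2$.
More generally, every Filippov algebra that is a finitely generated module over a
commutative $\Bbbk$-algebra, with the bracket multilinear over that algebra,
has a finite basis of identities over $\Bbbk$.
\end{corollary}

Without the Capelli identities, Theorem~\ref{thm:tensor} and Lemma~\ref{lem:fp} still give a local statement.

\begin{corollary}
Let $L$ be a Filippov algebra over a field of characteristic zero such that $U(L)$ is a PI-algebra.
Then, for every $N$, the identities of $L$ in $N$ variables follow from finitely many of them.
\end{corollary}

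The PI hypothesis on $U(L)$ is needed in our proof for (P1) and (P3).
We do not settle the Specht problem for arbitrary Filippov algebras of characteristic zero,
which is open already for $n=2$.

\end{document}
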